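\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\bf On the rate of explicit order 1.5 approximations:\\ a short proof in the case of super-linear coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sabanis and Zhang (\url{arXiv:1707.05086}) proved that a tamed order 1.5 scheme converges in $\mathcal L^2$ with rate $1+\beta/2$ for SDEs with super-linear drift and diffusion, where $\beta$ is the H\"older exponent of the second derivatives of the diffusion coefficient. We give a short, self-contained proof of their theorem. It needs no moments of the scheme beyond the second and no separate estimate for the mean of the local error. It also lowers the number of moments required of the solution.
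\end{abstract}

\section{Introduction}

The explicit Euler scheme may diverge when the coefficients of an SDE grow super-linearly \cite{HJK11}. Taming restores convergence, see \cite{HJK12,Sab16} for Euler-type schemes and \cite{KS} for a Milstein-type scheme. The order 1.5 case was settled by Sabanis and Zhang \cite{SZ}. Their proof has three long parts: a bound on high moments of the scheme, It\^o expansions of $b$ and $\sigma$ along the scheme, and an analysis of a drift residual which is only of order one but is conditionally centred.

The general convergence theorems do not remove this work. That of Tretyakov and Zhang \cite{TZ} takes high moment bounds for the scheme as a hypothesis. That of Beyn, Isaak and Kruse \cite{BIK} avoids such bounds, but asks for a two-point stability estimate for the one-step map, which is verified there for projected and implicit schemes. Both need estimates for the mean as well as the mean square of the local error. Related order 1.5 results are given in \cite{KK}, for Lipschitz diffusion coefficients, and in \cite{DW}, for a different scheme without global monotonicity.

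In this article, the first and third parts of the proof in \cite{SZ} are removed by the following two observations.
\begin{itemize}
\item The error is measured by $\min\{|x-y|^2,\frac14(1+|x|^2+|y|^2)\}$, which is comparable to $|x-y|^2$. Where the second entry is the smaller one, second moment bounds suffice. Where the first is, the scheme is dominated by the true solution, whose moments are known.
\item Each step of the scheme is replaced by another It\^o process with the same endpoints, for which the drift and the diffusion residuals are both of order $1+\beta/2$. The monotonicity condition then gives the one-step estimate directly.
\end{itemize}
The second part reduces to one application of Taylor's formula, which serves for both $b$ and $\sigma$.

We have not found these two observations in the literature on tamed schemes, but their ingredients are familiar. Combining a distance with a Lyapunov function is standard in ergodic theory \cite{HMS}, and treating large excursions of a scheme separately goes back at least to \cite{HJK12,TZ}; see also \cite{Joh}. The second observation is an integration by parts for iterated integrals, cf.\ \cite[Chapter 5]{KP}. The comparison of a solution with an It\^o process through its residuals is used in \cite{Sab16,SZ} and developed in general in \cite{HJ}. The deterministic Taylor formula is used in place of It\^o's formula in \cite{KS,KK}.

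We end the introduction with some notation. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, the inner product is $x\cdot y$, and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. The $j$-th column of $\sigma$ is $\sigma_j$, and the indices $j,l$ run over $1,\dots,m$. For a vector or matrix valued $C^2$ function $f$, with first and second derivatives $Df[\cdot]$ and $D^2f[\cdot,\cdot]$, set $L^jf=Df[\sigma_j]$. Then, defining also $L^0$,
\begin{equation}\label{L}
L^jL^lf=Df[L^j\sigma_l]+D^2f[\sigma_j,\sigma_l],\qquad
L^0f=Df[b]+\frac12\sum_jD^2f[\sigma_j,\sigma_j].
\end{equation}

\section{Main results}

Let $w$ be an $m$-dimensional Wiener process with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times m}$ be of class $C^2$, fix $T>0$, and consider
\begin{equation}\label{sde}
x_t=x_0+\int_0^tb(x_s)\,ds+\int_0^t\sigma(x_s)\,dw_s,\qquad t\in[0,T],
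\end{equation}
with $x_0$ measurable with respect to $\mathcal F_0$. The assumptions are those of \cite{SZ}: for some $p_0\ge4$, $p_1>2$, $\rho\ge2$, $\beta\in(0,1]$, $K>0$, and all $x,\bar x\in\R^d$,
\begin{enumerate}[label=\textbf{A-\arabic*}]
\item\label{a1} $\E|x_0|^{p_0}<\infty$;
\item\label{a2} $2x\cdot b(x)+(p_0-1)|\sigma(x)|^2\le K(1+|x|^2)$;
\item\label{a3} $2(x-\bar x)\cdot(b(x)-b(\bar x))+(p_1-1)|\sigma(x)-\sigma(\bar x)|^2\le K|x-\bar x|^2$;
\item\label{a4} $|D^2b(x)-D^2b(\bar x)|\le K(1+|x|+|\bar x|)^{\rho-2}|x-\bar x|$;
\item\label{a5} $|D^2\sigma(x)-D^2\sigma(\bar x)|\le K(1+|x|+|\bar x|)^{(\rho-4)/2}|x-\bar x|^\beta$.
\end{enumerate}
Constants $C$ and $C_p$ may change from line to line. They depend only on the data above, and on $p$ where indicated.

\begin{remark}\label{rem}
Let $r=1+|y|$ and $f\in\{b,\sigma\}$. Put $a=\rho+1$ if $f=b$, and $a=\rho/2+1$ if $f=\sigma$. Taking $\bar x=0$ in \ref{a4} and \ref{a5}, integrating twice and using \eqref{L}, one finds, for $i=0,1,2$,
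\begin{equation}\label{growth}
|D^if(y)|\le Cr^{a-i},\qquad |L^jf(y)|\le Cr^{a+\rho/2},\qquad |L^0f(y)|+|L^jL^lf(y)|\le Cr^{a+\rho}.
\end{equation}
Moreover, for all $v\in\R^d$,
\begin{equation}\label{holder}
|D^2f(y+rv)-D^2f(y)|\le Cr^{\rho-1}(1+|v|)^{\rho-1}|v|^\beta .
\end{equation}
Indeed, the weights in \ref{a4} and \ref{a5} are both at most $(2r(1+|v|))^{\rho-2}$, while $|rv|$ and $|rv|^\beta$ are both at most $r(1+|v|)|v|^\beta$.
\end{remark}

The scheme is described one step at a time. Let $n\in\mathbb N$, $h=1/n$ and $t_k=kh$. Given $y\in\R^d$ and a Wiener process $W$, write $I^{jl}_t=\int_0^tW^j_s\,dW^l_s$ and
\begin{gather*}
P_tf=f(y)+\sum_jL^jf(y)W^j_t+tL^0f(y)+\sum_{j,l}L^jL^lf(y)I^{jl}_t,\\
M_t=\sum_{j,l}L^jL^lb(y)I^{jl}_t,\qquad \lambda=\frac1{1+h^{3/2}|y|^{3\rho}}.
\end{gather*}
One step from $y$ is the process
\begin{equation}\label{step}
Y_t=y+\lambda\int_0^t(P_sb-M_s)\,ds+\lambda\int_0^tP_s\sigma\,dW_s,\qquad t\in[0,h].
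\end{equation}
The scheme starts at $x^n_0=x_0$ and continues, up to time $T$, by
\begin{equation}\label{scheme}
x^n_{t_k+t}=Y_t,\quad t\in[0,h],\qquad\text{with } y=x^n_{t_k}\text{ and } W_t=w_{t_k+t}-w_{t_k}.
\end{equation}
This is exactly the scheme of \cite{SZ}, whose coefficients $\tilde b^n$ and $\tilde\sigma^n$ are $\lambda(Pb-M)$ and $\lambda P\sigma$.

\begin{theorem}\label{thm}
Let \ref{a1}--\ref{a5} hold with $p_0\ge q:=2(3+\beta)\rho+2$. Then there is a constant $C$ such that, for every $n\in\mathbb N$,
\[
\Big(\sup_{0\le t\le T}\E|x_t-x^n_t|^2\Big)^{1/2}\le Cn^{-(1+\beta/2)}.
\]
\end{theorem}

Theorem 1 of \cite{SZ} is the same statement under the condition $p_0\ge2(5\rho+1)$. It is contained in Theorem \ref{thm}, since $q\le8\rho+2$.

\section{Moment bounds}

Write $\E_k=\E[\,\cdot\,|\mathcal F_{t_k}]$. The first lemma is classical.

\begin{lemma}\label{lem1}
Under \ref{a1} and \ref{a2}, equation \eqref{sde} has a unique solution, $\sup_{t\le T}\E|x_t|^{p_0}\le C$, and
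\[
\E_k(1+|x_{t_k+u}|^2)\le e^{Ku}(1+|x_{t_k}|^2),\qquad 0\le u\le T-t_k .
\]
\end{lemma}

\begin{proof}
An SDE with locally Lipschitz coefficients, $2x\cdot b(x)+|\sigma(x)|^2\le K(1+|x|^2)$ and a square integrable initial value has a unique global solution \cite[Section 2.3]{Mao}. For $2\le p\le p_0$ and $V(x)=(1+|x|^2)^{p/2}$, \ref{a2} gives
\[
L^0V\le\tfrac p2(1+|x|^2)^{p/2-1}\big(2x\cdot b+(p-1)|\sigma|^2\big)\le\tfrac{pK}2V.
\]
By It\^o's formula and Fatou's lemma, $e^{-pKt/2}V(x_t)$ is a supermartingale. Take $p=p_0$ and $p=2$.
\end{proof}

Now consider the step \eqref{step} from a deterministic point $y$; coefficients written without an argument are evaluated at $y$. Every estimate obtained for such a step also holds for the scheme, with $y=x^n_{t_k}$ and $\E_k$ in place of $\E$. This is because $x^n_{t_k}$ is $\mathcal F_{t_k}$-measurable, while the process $W$ in \eqref{scheme} is independent of $\mathcal F_{t_k}$. Set
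\[
r=1+|y|,\qquad \delta=h^{1/2}r^\rho .
\]
Since $h^{3/2}|y|^{3\rho}\le\delta^3\le C(1+h^{3/2}|y|^{3\rho})$, the taming factor satisfies
\begin{equation}\label{lambda}
0\le1-\lambda\le\delta^3,\qquad \lambda\delta^\gamma\le C\quad\text{for }0\le\gamma\le3.
\end{equation}
For $t\in[0,h]$, grouping the terms of \eqref{step} by their order gives $Y_t=y+\lambda(\Delta_1+\Delta_2+\Delta_3+\Delta_4)$, where
\begin{gather*}
\Delta_1=\sigma W_t,\qquad \Delta_2=tb+\sum_{j,l}L^j\sigma_l\,I^{jl}_t,\qquad \Delta_4=\tfrac12t^2L^0b,\\
\Delta_3=\sum_jL^jb\int_0^tW^j_s\,ds+\int_0^t\Big(sL^0\sigma+\sum_{j,l}L^jL^l\sigma\,I^{jl}_s\Big)dW_s .
\end{gather*}
By \eqref{growth}, the coefficients in $\Delta_i$ are bounded by $Cr^{1+i\rho/2}$. The iterated integrals that they multiply have moments of all orders and, by Brownian scaling, $\mathcal L^p$ norms at most $C_ph^{i/2}$. Hence
\begin{equation}\label{Delta}
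\|\Delta_i\|_p\le C_p\,r\,(hr^\rho)^{i/2},\qquad i=1,\dots,4,\quad p\ge1.
\end{equation}

\begin{lemma}\label{lem2}
Under \ref{a2}, \ref{a4} and \ref{a5}, for all $y\in\R^d$ and $t\in[0,h]$,
\[
\E|Y_t|^2\le|y|^2+Ch(1+|y|^2).
\]
\end{lemma}

\begin{proof}
One has $\E\Delta_1=\E\Delta_3=0$, $\E\Delta_2=tb$, $\E|\Delta_1|^2=t|\sigma|^2$ and $\lambda^2\le\lambda$. Therefore
\[
\E|Y_t|^2\le|y|^2+\lambda t\big(2y\cdot b+2|\sigma|^2\big)+2\lambda|y||\Delta_4|+2\lambda^2\|\Delta_2+\Delta_3+\Delta_4\|_2^2 .
\]
The second term is at most $Kh(1+|y|^2)$ by \ref{a2}. Since $hr^\rho=h^{1/2}\delta$, \eqref{Delta} and \eqref{lambda} give $\lambda\|\Delta_i\|_2\le Crh^{i/4}$. So the last two terms are at most $Chr^2$.
\end{proof}

\section{Proof of main result}

Assumptions \ref{a1}--\ref{a5} are in force throughout this section. When $\delta\le1$, the inequality $hr^\rho\le\delta^2$ will be used to put \eqref{Delta} in the form
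\begin{equation}\label{Delta2}
\|\Delta_i\|_p\le C_p\,r\delta^i .
\end{equation}

\begin{lemma}\label{lem3}
Let $y$ be deterministic with $\delta\le1$, and let $t\in[0,h]$. Suppose that a random vector $\xi$ satisfies $\|\xi-\Delta_1-\Delta_2\|_p\le C_p\,r\delta^3$ for every $p\ge1$. Then, for $f\in\{b,\sigma\}$,
\[
\|f(y+\xi)-\lambda P_tf\|_2\le Cr^{\rho+1}\delta^{2+\beta}.
\]
\end{lemma}

\begin{proof}
By \eqref{L} and the product rule $W^j_tW^l_t=I^{jl}_t+I^{lj}_t+t\mathbf 1_{\{j=l\}}$,
\begin{equation}\label{id}
P_tf=f+Df[\Delta_1+\Delta_2]+\tfrac12D^2f[\Delta_1,\Delta_1].
\end{equation}
Subtracting this from Taylor's formula at $y$ yields
\[
f(y+\xi)-\lambda P_tf=Df[\xi-\Delta_1-\Delta_2]+\tfrac12D^2f[\xi-\Delta_1,\xi+\Delta_1]+(1-\lambda)P_tf+R,
\]
where $R=\int_0^1(1-s)\big(D^2f(y+s\xi)-D^2f(y)\big)[\xi,\xi]\,ds$.

By \eqref{Delta2} and the hypothesis, $\|\xi\|_p\le C_pr\delta$ and $\|\xi-\Delta_1\|_p\le C_pr\delta^2$. By \eqref{growth}, $|D^if|\le Cr^{\rho+1-i}$ for both choices of $f$, so that \eqref{id} gives $\|P_tf\|_2\le Cr^{\rho+1}$. In view of \eqref{lambda} and the Cauchy--Schwarz inequality, each of the first three terms thus has $\mathcal L^2$ norm at most $Cr^{\rho+1}\delta^3$. Finally, \eqref{holder} shows that
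\[
|R|\le Cr^{\rho+1}(1+|v|)^{\rho-1}|v|^{2+\beta},\qquad v=\xi/r.
\]
As $\|v\|_p\le C_p\delta\le C_p$ for every $p$, the Cauchy--Schwarz inequality gives $\|R\|_2\le Cr^{\rho+1}\delta^{2+\beta}$.
\end{proof}

\begin{lemma}\label{lem4}
Let $u\in[0,h]$ with $t_k+u\le T$, and let $x=x_{t_k}$, $y=x^n_{t_k}$. Then, almost surely on the event $\{\delta\le1\}$,
\[
\E_k|x_{t_k+u}-x^n_{t_k+u}|^2\le(1+Ch)|x-y|^2+Ch^{3+\beta}r^q .
\]
\end{lemma}

\begin{proof}
The drift of $Y$ falls short of $\lambda P_tb$ by the term $\lambda M_t$. To restore this term, define
\[
Z_t=Y_t-\lambda(u-t)M_t,\qquad t\in[0,u].
\]
Then $Z_0=y$ and $Z_u=Y_u$. One has $dM_t=G_t\,dW_t$, where $G_t$ is the matrix with $l$-th column $\sum_jL^jL^lb\,W^j_t$. Hence
\[
dZ_t=\lambda P_tb\,dt+\lambda\big(P_t\sigma-(u-t)G_t\big)dW_t
=\big(b(Z_t)-A_t\big)dt+\big(\sigma(Z_t)-B_t\big)dW_t,
\]
with the residuals
\[
A_t=b(Z_t)-\lambda P_tb,\qquad B_t=\sigma(Z_t)-\lambda P_t\sigma+\lambda(u-t)G_t .
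\]
To estimate them, let $y$ be deterministic with $\delta\le1$. By \eqref{growth},
\[
\|(u-t)M_t\|_p\le C_ph^2r^{2\rho+1}\le C_pr\delta^3,\qquad
\|(u-t)G_t\|_2\le Ch^{3/2}r^{2\rho+1}\le Cr\delta^3 .
\]
Since
\[
Z_t-y-\Delta_1-\Delta_2=(\lambda-1)(\Delta_1+\Delta_2)+\lambda\big(\Delta_3+\Delta_4-(u-t)M_t\big),
\]
\eqref{lambda} and \eqref{Delta2} show that Lemma \ref{lem3} applies to $\xi=Z_t-y$. Returning to $y=x^n_{t_k}$, one obtains on $\{\delta\le1\}$
\begin{equation}\label{res}
\E_k\big(|A_t|^2+|B_t|^2\big)\le Cr^{2\rho+2}\delta^{4+2\beta}=Ch^{2+\beta}r^q .
\end{equation}

Now put $X_t=x_{t_k+t}$ and $U_t=X_t-Z_t$. By It\^o's formula, the drift of $|U_t|^2$ is
\[
2U_t\cdot\big(b(X_t)-b(Z_t)+A_t\big)+|\sigma(X_t)-\sigma(Z_t)+B_t|^2 .
\]
By Young's inequality and \ref{a3}, this is at most
\[
(K+1)|U_t|^2+|A_t|^2+\frac{p_1-1}{p_1-2}|B_t|^2 .
\]
Multiply $|U_t|^2$ by $e^{-(K+1)t}$, localise the stochastic integral and apply Fatou's lemma to get
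\[
e^{-(K+1)u}\,\E_k|U_u|^2\le|x-y|^2+C\int_0^u\E_k\big(|A_t|^2+|B_t|^2\big)dt .
\]
As $U_u=x_{t_k+u}-x^n_{t_k+u}$, the lemma follows from \eqref{res}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
Define
\[
\Psi(x,y)=\min\Big\{|x-y|^2,\ \tfrac14\big(1+|x|^2+|y|^2\big)\Big\},\qquad \Psi_t=\Psi(x_t,x^n_t),
\]
and note that $|x-y|^2\le8\Psi(x,y)$. With $u$, $x$ and $y$ as in Lemma \ref{lem4}, we claim that
\begin{equation}\label{rec}
\E_k\Psi_{t_k+u}\le(1+Ch)\Psi(x,y)+Ch^{3+\beta}(1+|x|)^q .
\end{equation}
Bounding $\Psi$ by its second entry, Lemmas \ref{lem1} and \ref{lem2} give
\begin{equation}\label{crude}
\E_k\Psi_{t_k+u}\le(1+Ch)\,\tfrac14\big(1+|x|^2+|y|^2\big).
\end{equation}
This proves \eqref{rec} on the event where $\Psi(x,y)$ equals its second entry. On the complement, $\Psi(x,y)=|x-y|^2$ and
\[
|y|^2\le2|x|^2+2|x-y|^2\le2|x|^2+\tfrac12\big(1+|x|^2+|y|^2\big).
\]
Thus $|y|^2\le1+5|x|^2$, and so $r\le C(1+|x|)$. If $\delta\le1$, then \eqref{rec} follows from Lemma \ref{lem4} on bounding $\Psi$ by its first entry. If $\delta>1$, then \eqref{crude} gives
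\[
\E_k\Psi_{t_k+u}\le C(1+|x|)^2\le C(1+|x|)^2\delta^{6+2\beta}\le Ch^{3+\beta}(1+|x|)^q .
\]
This establishes \eqref{rec}.

Since $q\le p_0$, taking expectations in \eqref{rec} and using Lemma \ref{lem1} yields
\[
\E\Psi_{t_k+u}\le(1+Ch)\,\E\Psi_{t_k}+Ch^{3+\beta}.
\]
One has $\Psi_0=0$, and any $t\in[0,T]$ is reached in at most $nT+1$ steps. Consequently,
\[
\E|x_t-x^n_t|^2\le8\,\E\Psi_t\le C(nT+1)(1+C/n)^{nT+1}\,n^{-(3+\beta)}\le Cn^{-(2+\beta)},
\]
uniformly in $t\in[0,T]$.
\end{proof}

\end{document}
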